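\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pmn}{\PP^m\times\PP^n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of algebraic hyperbolicity]{A short proof of algebraic hyperbolicity for very general hypersurfaces in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yeong determined which very general hypersurfaces in $\pmn$ are algebraically hyperbolic, apart from some bidegrees in $\PP^3\times\PP^1$. We give a simpler proof of this theorem. It uses only first-order deformations, and it replaces Voisin's integrability argument and the whole study of osculating lines by one degree estimate for quotients of a symmetric power of a rank-two bundle on a curve. The proof gives an explicit hyperbolicity constant, and it also covers the bidegrees $(6,3)$ and $(7,3)$ in $\PP^3\times\PP^1$, which Yeong left open.
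\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $X$ be a complex projective variety with an ample divisor $H$. Following Demailly \cite{Demailly}, one calls $X$ \emph{algebraically hyperbolic} when there is a constant $\varepsilon>0$ such that the geometric genus of each integral curve $Y\subseteq X$ obeys
\begin{equation}\label{eqn-def}
2g(Y)-2\geq\varepsilon\cdot\deg_H Y.
\end{equation}
In particular, a single curve of geometric genus $0$ or $1$ rules the property out.

For very general hypersurfaces of degree $d$ in $\PP^n$, the property holds exactly when $d\geq5$ if $n=3$, and when $d\geq 2n-2$ if $n\geq4$. This is the combined work of Clemens \cite{Clemens86}, Ein \cite{Ein}, Xu \cite{Xu}, Voisin \cite{Voisin,Voisin2}, Pacienza \cite{Pacienza}, Clemens and Ran \cite{ClemensRan}, Coskun and Riedl \cite{CR19} and Yeong \cite{Yeong}, completed by a recent preprint of Lou and Zhao \cite{LZ} on sextic threefolds. Surfaces in $\PP^2\times\PP^1$ were treated by Haase and Ilten \cite{HI} and by Coskun and Riedl \cite{CR23}. The products $\pmn$ with $m+n\geq4$ are the subject of \cite{Yeong}, whose main theorem we reprove here in a slightly stronger form. Write $H_1,H_2$ for the two hyperplane classes.

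\begin{theorem}[cf Theorem 1.1 in \cite{Yeong}]\label{thm-main}
Let $m\geq n\geq1$ with $m+n\geq4$, and let $X\subseteq\pmn$ be a very general hypersurface of bidegree $(a,b)$, where $a,b\geq1$.
\begin{enumerate}
\item $X$ is algebraically hyperbolic, with $H=H_1+H_2$ and $\varepsilon=1/(1+\max\{a,b\})$, if
\begin{enumerate}
\item $m+n\geq5$, $a\geq2m+n-2$ and $b\geq m+2n-2$; or
\item $(m,n)=(2,2)$, $a\geq5$ and $b\geq5$; or
\item $(m,n)=(3,1)$, $a\geq6$ and $b\geq3$.
\end{enumerate}
\item $X$ is not algebraically hyperbolic if
\begin{enumerate}
\item $m+n\geq5$, and $a<2m+n-2$ or $b<m+2n-2$; or
\item $(m,n)=(2,2)$, and $a<5$ or $b<5$; or
\item $(m,n)=(3,1)$, and $a<5$ or $b<3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The statement is Yeong's, except for the value of $\varepsilon$ and the bidegrees $(6,3)$ and $(7,3)$ in (1)(c).

As in \cite{Yeong}, we bound the degree of the normal bundle of a curve by mapping Lazarsfeld--Mukai bundles to it, and we use the scroll inequality of Coskun and Riedl. These tools stop one short of the degrees in (1)(a); see Mioranci \cite{Mioranci} for their reach on homogeneous varieties. The obstacle is a curve whose normal bundle is governed by a single family of lines. Yeong handles such a curve by the method of \cite{Voisin2}, in four steps: place the curve in an equivariant family, integrate a distribution on the total space, deduce that the lines meet $X$ in only one point, and compute the canonical class of the locus of such osculating lines. The recent papers \cite{LZ,KS} take the same route in other ambient spaces. For complete intersections, Seo \cite{Seo} removes the fourth step by viewing an equation as a section of a symmetric power of the rank-two bundle of the lines, but keeps the first three.

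Our proof has none of the four steps. In the troublesome case the normal bundle is itself, up to a twist, a quotient of a symmetric power of that rank-two bundle. Such a quotient is so positive that the scroll inequality suffices after all, whatever the order of contact of the lines. This is Proposition \ref{prop-key}, which to our knowledge is new. The other ingredients are adapted from earlier work and are credited where they occur; we include their proofs. Beyond basic algebraic geometry, we quote only two facts.
\begin{itemize}
\item[(A)] If $X$ is a smooth complex projective variety with $K_X$ ample, then $H^0(X,T_X)=0$. This is Akizuki--Nakano vanishing \cite[\S4.2]{Laz} for $T_X=\Omega_X^{\dim X-1}\otimes K_X^{-1}$.
\item[(B)] Symmetric powers of a semistable vector bundle on a smooth complex projective curve are semistable \cite[Corollary 6.4.14]{Laz}.
\end{itemize}

\subsection{Organization}
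The genericity of $X$ is exploited in \S\ref{sec-setup}. Then \S\ref{sec-tech} proves three estimates for vector bundles on one fixed curve, and \S\ref{sec-main} deduces Theorem \ref{thm-main}.

\section{Setup}\label{sec-setup}

From now on we drop the convention $m\geq n$, so that every statement remains true when the two factors are exchanged. Put
\[
c=m+n-2\geq2,\qquad k_1=a-m-1,\qquad k_2=b-n-1.
\]
The three cases of Theorem \ref{thm-main}(1) amount to one hypothesis, which we impose in \S\ref{sec-setup} and \S\ref{sec-tech}: for $i=1,2$,
\begin{equation}\label{eqn-hyp}
k_i\geq c-1,\qquad\text{and}\qquad k_i\geq2\ \text{ unless the $i$-th factor is }\PP^1.
\end{equation}

Let $A=\pmn$, with coordinates $x_0,\dots,x_m$ and $y_0,\dots,y_n$. Let $X$ be defined by a very general $F\in V:=H^0(A,\OO(a,b))$. Then $X$ is smooth and $K_X=k_1H_1+k_2H_2$ is ample. A \emph{$\PP^m$-line} is a line in some $\PP^m\times\{y\}$.

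\begin{lemma}\label{lem-count}
Let $\ell$ be any $\PP^m$-line and let $q\in\ell$.
\begin{enumerate}
\item $F|_\ell\neq0$.
\item If $m\geq2$, then some $(\partial F/\partial x_j)|_\ell$ has order of vanishing at most $n$ at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\PP^m$-lines depend on $2m+n-2\leq a$ parameters, and vanishing on one of them imposes $a+1$ conditions on $F$. This gives (1).

For (2), note that $n\leq a-1$. Choose coordinates with $\ell=\{x_2=\dots=x_m=y_1=\dots=y_n=0\}$ and $q=\ell\cap\{x_1=0\}$. If (2) fails at $(q,\ell)$, then $F$ contains none of the $m(n+1)+1$ monomials
\[
x_0^ay_0^b,\qquad x_0^{a-1-i}x_1^ix_jy_0^b\quad(0\leq i\leq n,\ 1\leq j\leq m).
\]
The pairs $(q,\ell)$ depend on only $2m+n-1=m(n+1)-(m-1)(n-1)$ parameters, so for general $F$ there is no such pair.
\end{proof}

Let $f:C\to X$ be the normalization of an integral curve, and let $g$ be the genus of $C$. Set $L_i=f^*\OO(H_i)$, $d_i=\deg L_i\geq0$ and $E=L_1^a\otimes L_2^b$. Let $N$ and $N'$ be the quotients of $f^*T_X$ and $f^*T_A$ by the saturation of $T_C$. They are vector bundles, $N$ has rank $c$, and the sequence
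\[
0\longrightarrow N\longrightarrow N'\xrightarrow{\ dF\ }E\longrightarrow0
\]
is exact. The saturation of $T_C$ has degree at least $2-2g$, so
\begin{equation}\label{eqn-genus}
2g-2\geq k_1d_1+k_2d_2+\deg N.
\end{equation}
The Lazarsfeld--Mukai bundles, pulled back to $C$, are the kernels of evaluation
\[
M=\ker(V\otimes\OO_C\to E),\qquad M_i=\ker\big(H^0(A,H_i)\otimes\OO_C\to L_i\big).
\]
Their fibers at $p\in C$ consist of the forms that vanish at $f(p)$.

The next proposition goes back to \cite{Clemens86,Ein,Voisin,Voisin2}. It is usually derived from an equivariant family of curves, but a choice of linear splitting is enough.

\begin{proposition}[cf Proposition 2.1 in \cite{CR23}]\label{prop-rho}
For every $f$ as above there is a surjection $\rho:M\to N$ that kills the subsheaves $M_1\cdot\partial F/\partial x_j$ and $M_2\cdot\partial F/\partial y_j$ for all $j$.
\end{proposition}

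\begin{proof}
We first claim that for each $G\in V$ there is a $\nu\in H^0(N')$ with $dF(\nu)=f^*G$. Consider all pairs consisting of a form in $V$ and a map from a smooth projective curve to its zero locus. By stratifying Hilbert schemes of graphs, we can arrange them in countably many families $(F_t,\,f_t:C_t\to A)_{t\in T}$ over smooth varieties $T$. By generic smoothness, the very general $F$ is a regular value of all the maps $T\to V$. So at a point $t$ representing $(F,f)$, some tangent vector maps to $-G$. The derivative of $f_t$ along this vector is defined locally on $C$ up to $T_C$, and gives a section $\nu$ of $N'$. Differentiating $F_t\circ f_t=0$ yields $dF(\nu)=f^*G$, as claimed.

Let $\mathfrak g$ be the span of the derivations $x_i\,\partial/\partial x_j$ and $y_i\,\partial/\partial y_j$. Each $\xi\in\mathfrak g$ defines a vector field on $A$, hence a section $\bar\xi$ of $N'$, and $dF(\bar\xi)=f^*(\xi F)$. If $\xi F=0$, then the vector field is tangent to $X$, so $\bar\xi=0$ by (A). Thus $\xi F\mapsto\bar\xi$ is a well-defined linear map on $\mathfrak gF\subseteq V$. By the claim, it extends to a linear map $\varphi:V\to H^0(N')$ with $dF(\varphi(G))=f^*G$ for all $G$.

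The induced map $V\otimes\OO_C\to N'$ is surjective, because $\mathfrak g$ generates $T_A$. The preimage of $N$ is $M$, and we let $\rho:M\to N$ be the restriction. If $l\in M_1|_p$, then the vector field $l\,\partial/\partial x_j$ vanishes at $f(p)$, so $\rho$ kills $l\,\partial F/\partial x_j$ at $p$. The same holds for the second factor.
\end{proof}

\section{Proof techniques}\label{sec-tech}

Fix $f$ and $\rho$. Let $V_1=H^0(A,\OO(a-1,b))$ and $V_2=H^0(A,\OO(a,b-1))$. Each $P\in V_i$ gives a map
\[
\mu_P:M_i\longrightarrow N,\qquad l\longmapsto\rho(lP),
\]
which depends linearly on $P$. The images of these maps generate $N$, since the ideal of a point of $A$ is generated by linear forms in $x$ and linear forms in $y$.

To a locally free quotient $Q=M_i/S$ we attach the bundle $U=(H^0(A,H_i)\otimes\OO_C)/S$. It is globally generated and is an extension $0\to Q\to U\to L_i\to0$. Therefore
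\[
\delta(Q):=\deg U=\deg Q+d_i\geq0.
\]

\begin{definition}[cf \cite{ClemensRan} and \S3 in \cite{Yeong}]
A \emph{chain of type $(s_1,s_2)$} is a filtration $0=N_0\subsetneq\dots\subsetneq N_{s_1+s_2}=N$ in which $N_j$ is the saturation of $N_{j-1}+\operatorname{im}\mu_{P_j}$, where $s_1$ of the forms $P_j$ lie in $V_1$ and $s_2$ lie in $V_2$. Its \emph{pieces} are the images $Q_j$ of the maps $\mu_{P_j}$ in $N_j/N_{j-1}$.
\end{definition}

Any nonzero $\mu_P$ is the first step of some chain. Each piece is a nonzero locally free quotient of $M_1$ or $M_2$, and the ranks of the pieces add up to $c$.

\begin{lemma}\label{lem-chain}
A chain of type $(s_1,s_2)$ gives
\[
2g-2\geq(k_1-s_1)d_1+(k_2-s_2)d_2+\sum_j\delta(Q_j).
\]
\end{lemma}

\begin{proof}
Since $Q_j$ has full rank in $N_j/N_{j-1}$, we have $\deg N\geq\sum\deg Q_j=\sum\delta(Q_j)-s_1d_1-s_2d_2$. Now apply (\ref{eqn-genus}).
\end{proof}

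\subsection{Scrolls}\label{sec-scroll}

Let $Q=M_1/S$ be a line bundle, with associated rank-two bundle $U$. For $p\in C$, the linear forms in $S|_p$ cut out a $\PP^m$-line $\ell_p$ through $f(p)$, and $U|_p$ is the space of linear forms on $\ell_p$. Among these, $Q|_p$ is spanned by the equation of the point $f(p)$. Restriction of forms to the lines $\ell_p$ is thus a surjection
\begin{equation}\label{eqn-res}
\operatorname{res}_Q:M\longrightarrow Q\otimes\Sym^{a-1}U\otimes L_2^b\ \subseteq\ \Sym^aU\otimes L_2^b,
\end{equation}
whose kernel is $S\cdot V_1+M_2\cdot V_2$.

\begin{lemma}[cf \cite{CR19,CR23} and \S4.2 in \cite{Yeong}]\label{lem-scroll}
Every line bundle quotient $Q$ of $M_1$ satisfies
\[
d_1\leq a\,\delta(Q)+b\,d_2.
\]
\end{lemma}

\begin{proof}
The form $F$ is a global section of $M$, and $\operatorname{res}_Q(F)\neq0$ by Lemma \ref{lem-count}(1). As $U^\vee$ is a subbundle of a trivial bundle, $U\cong U^\vee\otimes\det U$ is a subbundle of a sum of copies of $\det U$. Hence the line bundle $Q\otimes(\det U)^{a-1}\otimes L_2^b$ has a nonzero section. Its degree is $a\,\delta(Q)-d_1+b\,d_2$.
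\end{proof}

Lemmas \ref{lem-chain} and \ref{lem-scroll} will be enough whenever there is a chain with $s_1,s_2\leq c-1$. If there is none, then a single scroll accounts for all of $N$.

\begin{lemma}[cf Lemma 2.2 in \cite{Clemens03} and \S3.2 in \cite{Yeong}]\label{lem-factor}
Suppose that every chain has type $(c,0)$ or $(0,c)$. Then, possibly after exchanging the factors, $\rho$ factors through $\operatorname{res}_Q$ for some line bundle quotient $Q$ of $M_1$.
\end{lemma}

\begin{proof}
Say there is a chain of type $(c,0)$, so the $\mu_P$ with $P\in V_1$ generate $N$ generically. Then $\mu_P=0$ for all $P\in V_2$: otherwise we could start with $\mu_P$, continue with forms in $V_1$, and obtain a chain with $s_2=1$. Also, every $\mu_P$ has rank at most one, since otherwise it would start a chain with fewer than $c$ steps.

Now look at the nonzero $\mu_P$, $P\in V_1$, at the generic point of $C$. Two of them with different images have the same kernel, or else their sum would have rank two. Such a pair exists because $c\geq2$, and any third map differs in image from at least one member of the pair. So all the nonzero $\mu_P$ have the same kernel $S\subseteq M_1$, and $Q=M_1/S$ is a line bundle. It follows that $\rho$ kills $S\cdot V_1+M_2\cdot V_2=\ker\operatorname{res}_Q$.
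\end{proof}

\subsection{Symmetric powers}\label{sec-sym}

The following estimate takes the place of the osculating lines.

\begin{proposition}\label{prop-key}
If $\rho$ factors through $\operatorname{res}_Q$ for a line bundle quotient $Q$ of $M_1$, then
\[
2g-2\geq\delta(Q)+d_2.
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta(Q)$ and $W=N\otimes Q^{-1}\otimes L_2^{-b}$. By (\ref{eqn-res}), $\rho$ induces a surjection
\[
\pi:\Sym^{a-1}U\longrightarrow W.
\]
So $W$ is globally generated and $\deg W\geq0$. Since $\deg N=\deg W+c(\delta-d_1+bd_2)$, inequality (\ref{eqn-genus}) reads
\begin{equation}\label{eqn-W}
2g-2\geq(k_1-c)d_1+(k_2+cb)d_2+c\delta+\deg W.
\end{equation}
If $k_1\geq c$, we are done. Otherwise $k_1=c-1$, that is, $a=c+m$. In this case we show that
\begin{equation}\label{eqn-claim}
\deg W\geq(m+1)\delta.
\end{equation}
This finishes the proof, because (\ref{eqn-W}) then gives $2g-2\geq(a\delta+bd_2-d_1)+\delta+d_2$, and the term in parentheses is nonnegative by Lemma \ref{lem-scroll}.

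If $m=1$, then $U$ is trivial and $\delta=0$, so (\ref{eqn-claim}) holds. Let $m\geq2$. Then $c=k_1+1\geq3$ by (\ref{eqn-hyp}), and $c(a-1)\geq2(m+1)$. If $U$ is semistable, then by (B) the slope of $W$ is at least $(a-1)\delta/2$. Hence $\deg W\geq c(a-1)\delta/2$, which implies (\ref{eqn-claim}).

If $U$ is not semistable, it has a line subbundle $B$ whose degree $\beta$ exceeds $\alpha=\deg(U/B)$. Here $\alpha+\beta=\delta$, and $\alpha\geq0$ since $U$ is globally generated. Filter $\Sym^{a-1}U$ by the subbundles
\[
R^j=B^j\cdot\Sym^{a-1-j}U\quad(0\leq j\leq a-1),\qquad R^a=0.
\]
The quotient $R^j/R^{j+1}$ is a line bundle of degree $(a-1)\alpha+j(\beta-\alpha)$. It surjects onto $\pi(R^j)/\pi(R^{j+1})$, which is therefore either isomorphic to it or a torsion sheaf. The first alternative occurs for a set $J$ of exactly $c$ indices. Torsion sheaves have nonnegative degree, so
\begin{equation}\label{eqn-J}
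\deg W\geq c(a-1)\alpha+(\beta-\alpha)\sum_{j\in J}j.
\end{equation}

Let $p\in C$ be general, and let $q\in\ell_p$ be the zero of the linear form spanning $B|_p$. Then $R^j|_p$ consists of the forms on $\ell_p$ that vanish to order at least $j$ at $q$. By Proposition \ref{prop-rho}, $\pi$ kills the forms $(\partial F/\partial x_i)|_{\ell_p}$, and by Lemma \ref{lem-count}(2), one of them has order exactly $r$ at $q$ for some $r\leq n$. Thus $R^r|_p$ and $R^{r+1}|_p$ have the same image in $W|_p$, so $r\notin J$. The set $J\cup\{r\}$ consists of $c+1$ distinct nonnegative integers, and $c\geq3$, so
\begin{equation}\label{eqn-sum}
\sum_{j\in J}j\ \geq\ \frac{c(c+1)}2-r\ \geq\ c+3-n\ =\ m+1.
\end{equation}
Now (\ref{eqn-J}) gives $\deg W\geq2(m+1)\alpha+(m+1)(\beta-\alpha)=(m+1)\delta$.
\end{proof}

\begin{remark}
For $m+n\geq6$ the proof of (\ref{eqn-claim}) is shorter still, and needs neither (B) nor the partial derivatives. Take for $B$ the trivial subbundle spanned by a general section of $U$. The line bundles $R^j/R^{j+1}$ then have degrees $(a-1)\delta,\dots,\delta,0$. As $c\geq4$, we get $\deg W\geq\binom c2\delta\geq(c+2)\delta\geq(m+1)\delta$.
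\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}(2)}

Here we do not assume (\ref{eqn-hyp}). We exhibit the same curves of genus at most one as \cite[\S4.1]{Yeong}. Applied to either factor, Lemma \ref{lem-lines} covers all of part (2) except $(m,n)=(2,2)$ with $a=4$ or $b=4$, and Lemma \ref{lem-quartic} covers that case.

\begin{lemma}\label{lem-lines}
If $a<2m+n-2$, then every hypersurface of bidegree $(a,b)$ contains a $\PP^m$-line.
\end{lemma}

\begin{proof}
The variety of pairs $(\ell,F)$ with $F|_\ell=0$ is a vector bundle over the space of $\PP^m$-lines, so it is smooth. Its projection to $V$ is proper. It therefore suffices to find one pair at which the projection is a submersion. Take $\ell=\{x_2=\dots=x_m=y_1=\dots=y_n=0\}$ and
\[
F=y_0^b\sum_{j=2}^mx_ju_j+y_0^{b-1}\sum_{i=1}^ny_iv_i,
\]
where $u_j$ and $v_i$ are monomials in $x_0,x_1$ of degrees $a-1$ and $a$. Since $a+1\leq2(m-1)+n$, we can choose them so that the $x_0u_j$, $x_1u_j$ and $v_i$ include every monomial of degree $a$. These forms span the first-order variations of $F|_\ell$ as $\ell$ moves. So any first-order change of $F$ can be compensated by moving $\ell$, as required.
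\end{proof}

\begin{lemma}\label{lem-quartic}
A general hypersurface of bidegree $(4,b)$ in $\PP^2\times\PP^2$ contains an integral curve of geometric genus at most one.
\end{lemma}

\begin{proof}
Let $Z\subseteq\PP^{14}$ be the constructible set of plane quartics with at least two singular points. Each member of $Z$ either is integral of geometric genus at most one, or contains a line or a smooth conic. Singularities at two given points impose six independent conditions, so $Z$ is the image of an irreducible variety of dimension $4+8=12$. The fiber over a union of four general lines is finite, so $\dim Z=12$. Hence $\overline Z\setminus Z$ lies in a closed set $Z'$ of codimension at least $3$ in $\PP^{14}$.

For each $y\in\PP^2$, the linear map $F\mapsto F(\cdot,y)$ from $V$ to the space of quartic forms is surjective. Since $y$ moves in only two dimensions, for general $F$ no $F(\cdot,y)$ is zero or defines a point of $Z'$. So $y\mapsto[F(\cdot,y)]$ is a morphism $\PP^2\to\PP^{14}$ that avoids $Z'$. It pulls $\OO(1)$ back to $\OO(b)$, so its image is a surface. This surface meets $\overline Z$, and therefore meets $Z$.
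\end{proof}

\subsection{Proof of Theorem \ref{thm-main}(1)}

Assume (\ref{eqn-hyp}), and let $f:C\to X$ be the normalization of an integral curve. We must show that
\begin{equation}\label{eqn-goal}
d_1+d_2\leq(1+\max\{a,b\})(2g-2).
\end{equation}
For this it is enough to find a line bundle quotient $Q$ of $M_1$ with
\begin{equation}\label{eqn-enough}
2g-2\geq\delta(Q)+d_2,
\end{equation}
because $d_1+d_2\leq a\,\delta(Q)+(b+1)d_2$ by Lemma \ref{lem-scroll}. Since (\ref{eqn-goal}) is symmetric, we are free to exchange the factors.

\textbf{Case 1:} Some chain has $s_1,s_2\leq c-1$. Then $s_i\leq k_i$ for $i=1,2$. If both inequalities are strict, Lemma \ref{lem-chain} gives $2g-2\geq d_1+d_2$, and (\ref{eqn-goal}) follows. Otherwise we may assume that $s_1=k_1=c-1$, so $s_2\leq1$. We claim that $k_2\geq2$ and that one of the $c-1$ pieces coming from $M_1$ is a line bundle $Q$. If $c\geq3$, this holds because $k_2\geq c-1$ and $2(c-1)>c$. If $c=2$, then $k_1=1$, so (\ref{eqn-hyp}) forces $(m,n)=(1,3)$ and $k_2\geq2$, and $M_1$ itself has rank one. Lemma \ref{lem-chain} now gives (\ref{eqn-enough}).

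\textbf{Case 2:} Every chain has type $(c,0)$ or $(0,c)$. Then Lemma \ref{lem-factor} and Proposition \ref{prop-key} give (\ref{eqn-enough}). \qed

\begin{remark}
The only bidegrees not decided by Theorem \ref{thm-main} are $(5,b)$ with $b\geq3$ in $\PP^3\times\PP^1$, which are also excluded in \cite{Yeong}. There $c=2$ and $k_1=1$, and the argument breaks down in two places: a chain of type $(1,0)$ has no piece of rank one, and the middle inequality in (\ref{eqn-sum}) needs $c\geq3$. The first difficulty is the analogue of the one that Lou and Zhao \cite{LZ} overcome for sextic threefolds.
\end{remark}

\end{document}
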